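\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Logarithmic Sobolev inequalities for Muckenhoupt weights and adapted
shifts of Gaussian measures: dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Gaussian measure multiplied by a Muckenhoupt $A_2$ weight
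satisfies a logarithmic Sobolev inequality with a dimension-free constant,
which is linear in the characteristic of the weight up to logarithms. Bounded
perturbations, log-Lipschitz perturbations and Gaussian convolutions of
compactly supported measures are special cases. We also show that, for these
convolutions, independence of the two summands can be replaced by
non-anticipation: a Brownian motion with an arbitrary adapted drift of energy at
most $R^2$ has at time one a logarithmic Sobolev constant at most
$C(1+R)^4e^{R^2}$, and the exponential rate is optimal. Both results come from
one perturbation theorem for diffusions, which holds uniformly in time and
applies to non-equilibrium steady states with singular drifts.

\medskip

\textbf{Keywords:} logarithmic Sobolev inequality, Muckenhoupt weight, Girsanov
transform, hypercontractivity

\textbf{MSC2020:} 60E15; 39B62; 60H10; 42B37
\end{abstract}

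\section{Introduction}

A logarithmic Sobolev inequality yields concentration of measure and decay of
entropy at rates that do not involve the dimension. Outside the convex and
product settings, it is usually obtained by perturbing a measure for which it
is already known. One therefore wants to know which perturbations preserve it
at a dimension-free cost. We refer to \cite{BGL14} for background.

For a probability measure $\nu$ on $\dR^d$, let $C_P(\nu)$ and $C_{LS}(\nu)$
be the best constants in
\[
\Var_\nu(f)\leq C_P(\nu)\int|\nabla f|^2d\nu,\qquad
\Ent_\nu(f^2)\leq C_{LS}(\nu)\int|\nabla f|^2d\nu,
\]
where $\Ent_\nu(g)=\nu(g\log g)-\nu(g)\log\nu(g)$ and $f$ is smooth, bounded
and Lipschitz. Smoothness can be dropped when $\nu$ has a density. One has
$2C_P\leq C_{LS}$. We use the following notation.
\begin{itemize}
\item $\gamma_{x,t}$ is the Gaussian measure $\cN(x,tI_d)$, and
  $\gamma=\gamma_{0,1}$. Thus $C_{LS}(\gamma_{x,t})=2t$.
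\item $\Phi$ is the standard normal distribution function.
\item If $w\geq0$ is $\mu$-integrable, $\mu_w$ is the probability measure
  proportional to $w\,d\mu$.
\item $B$ is a $d$-dimensional Brownian motion for a filtration $(\cF_t)$
  satisfying the usual conditions, and $\dE_s=\dE[\,\cdot\,|\cF_s]$. The
  filtration may be larger than that of $B$.
\end{itemize}

The two classical perturbation results concern $\mu_w$ when $\log w$ is bounded
\cite{HS87} or Lipschitz \cite{AS94}. Gaussian convolutions, studied by
Zimmermann \cite{Zim13}, became the test case for the dependence on the
dimension. Bardet, Gozlan, Malrieu and Zitt \cite{BGMZ18} proved the first
bound below, obtained a bound on $C_{LS}$ linear in $d$, and supported the
conjecture that $d$ can be removed. Chen, Chewi and Niles-Weed settled it.

\begin{thm}[Gaussian convolutions, \cite{BGMZ18,CCN21}]\label{thm:known}
Let $Z\sim\gamma$, and let $X$ be independent of $Z$ with $|X|\leq R$. The law
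$\nu$ of $X+Z$ satisfies
\[
C_P(\nu)\leq e^{4R^2},\qquad C_{LS}(\nu)\leq 12(1+4R^2)e^{4R^2}.
\]
\end{thm}

It was later shown that these measures, and all log-Lipschitz perturbations of
$\gamma$, are images of $\gamma$ under maps with dimension-free Lipschitz
constants \cite{MS23,FMS24,BP25}, and that the Brenier map is such a map
\cite{Gwo26}. These proofs use either the independence of $X$ and $Z$ or the
regularity of the density. We show that the logarithmic Sobolev inequality
needs neither.

\bigskip

Our first result removes regularity. For a Borel function
$w:\dR^d\to[0,\infty]$ which is positive and finite almost everywhere, set
\[
[w]=\sup_{x\in\dR^d,\ 0<t\leq1}\ \gamma_{x,t}(w)\,\gamma_{x,t}(1/w).
\]
This is Muckenhoupt's $A_2$ characteristic in the heat kernel form of
\cite{PV02}, restricted to scales at most one.

\begin{thm}[Muckenhoupt weights]\label{thm:weights}
There is a universal constant $C$ such that, in every dimension,
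\[
C_{LS}(\gamma_w)\leq C\,[w]\,\bigl(1+\log[w]\bigr)^2.
\]
\end{thm}

The following weights are covered (see Section~\ref{sec:weights}).
\begin{itemize}
\item If $1\leq w\leq M$, then $[w]\leq M$. If $\log w$ is $L$-Lipschitz, then
  $[w]\leq e^{L^2}$.
\item If $\Var_{\gamma_{x,t}}(\log w)\leq1/64$ for all $x$ and all $t\leq1$,
  then $[w]\leq4$. Thus, for Gaussian measures, the Holley--Stroock principle
  extends from $L^\infty$ to a ball of BMO.
\item If $Q\neq0$ is a polynomial of degree $k\geq1$ and $|\alpha|<1/k$, then
  $[\,|Q|^\alpha]$ is bounded in terms of $k$ and $\alpha$ only. These weights
  may vanish or blow up on hypersurfaces.
\item The class $\{w:[w]\leq A\}$ is closed under $w\mapsto1/w$ and under
  arbitrary mixtures.
\end{itemize}
The last property explains Theorem~\ref{thm:known}. The logarithmic Sobolev
constant behaves badly under mixtures, but the characteristic does not. The
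density of $X+Z$ with respect to $\gamma$ is a mixture of the weights
$y\mapsto e^{x\cdot y}$, whose characteristic is $e^{|x|^2}$.

Theorem~\ref{thm:weights} is a Gaussian and dimension-free counterpart of the
weighted Poincar\'e and Sobolev inequalities of Fabes, Kenig and Serapioni
\cite{FKS82}. The power of $[w]$ cannot be lowered, and $A_2$ cannot be replaced
by $A_p$ for any $p>2$. We do not know whether the logarithms are needed.

\bigskip

Our second result removes independence. It cannot simply be dropped, since
$Z+R\,\mathrm{sign}(Z)$ has disconnected support. It is enough, however, that
the shift does not see the future of the noise.

\begin{thm}[Adapted shifts]\label{thm:shift}
Let $u$ be progressively measurable with $\int_0^1|u_s|^2ds\leq R^2$ almost
surely. The law $\nu$ of $B_1+\int_0^1u_s\,ds$ satisfies
\[
C_{LS}(\nu)\leq C(1+R)^4e^{R^2}
\]
for a universal constant $C$. Conversely, for every $R>0$ there is such a drift
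in dimension one for which $C_P(\nu)\geq e^{R^2}/(C(1+R))$.
\end{thm}

Gaussian convolutions correspond to a drift which is constant in time. A
piecewise constant drift gives the sums $\sum_k(X_k+\delta_kZ_k)$ with
$\sum\delta_k^2=1$ and $\sum|X_k|^2/\delta_k^2\leq R^2$, where $X_k$ is any
function of $Z_1,\dots,Z_{k-1}$ and of an independent random seed.

Two standard routes to such statements are closed (Section~\ref{sec:lower}).
First, Cheeger's inequality does not hold uniformly in either class, so the
results cannot come from Lipschitz transport or from isoperimetry. Second, in
Theorem~\ref{thm:shift} the law of the whole path has no logarithmic Sobolev
constant depending on $R$ alone, so the result is not the projection of an
inequality on Wiener space.

\bigskip

Both theorems follow from a statement about diffusions. Let $b$ be a smooth
vector field such that, for some $K\geq0$,
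\begin{equation}\label{eq:K}
(b(x)-b(y))\cdot(x-y)\leq K|x-y|^2\qquad(x,y\in\dR^d),
\end{equation}
and let $(P_t)$ be the semigroup of $dY_t=b(Y_t)dt+dB_t$. Fix $T\geq1$. Let $X$
be a continuous adapted process with
\[
dX_t=(b(X_t)+u_t)\,dt+dB_t,\qquad 0\leq t\leq T,
\]
where $u$ is progressively measurable and $\int_0^T|u_t|^2dt<\infty$ almost
surely. Write $\nu_t$ for the law of $X_t$, write $\mu_t=\nu_0P_t$ for the
unperturbed law, and let
\[
L_{s,t}=\exp\Bigl(-\int_s^tu_r\cdot dB_r-\frac12\int_s^t|u_r|^2dr\Bigr).
\]
Call an interval $[s,t]\subset[0,T]$ \emph{admissible} if
$t-s\leq\min(1,T-t)$. Our assumptions involve three numbers $A,R,\beta\geq1$.
\begin{itemize}
\item[(H1)] The process $(L_{T-1,t})_{T-1\leq t\leq T}$ is a martingale, and
  $\dE_sL_{s,T}^2\leq A$ for $T-1\leq s\leq T$.
\item[(H2)] For every admissible $[s,t]$ and every $\lambda\geq1$,
  $\ \dE_s\exp\bigl(\lambda\int_s^t|u_r|^2dr\bigr)\leq\exp(R^2\lambda^\beta)$.
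\end{itemize}
Condition (H1) is the $A_2$ condition of martingale theory \cite{Kaz94}. It is
also a conditional form of the $\chi^2$ bound used in \cite{BGMZ18,CCN21}.
Condition (H2) allows $|u_t|$ to be of order $(T-t)^{-1/2}$.

\begin{thm}[Perturbation of a diffusion]\label{thm:main}
Assume \eqref{eq:K}, (H1), (H2), and $C_{LS}(\mu_t)\leq C_0$ for all
$t\leq T$. Then $C_{LS}(\nu_T)$ is bounded in terms of $K,C_0,\beta,A,R$ only,
and in particular independently of $d$ and $T$. If $T=1$, then
\[
C_{LS}(\nu_1)\leq C(K,C_0,\beta)\,A\,R^2\,(R^2+\log A).
\]
\end{thm}

The unperturbed diffusion need not be contractive or reversible. This gives two
perturbation principles for non-Gaussian measures.

\begin{thm}[Non-Gaussian reference measures]\label{thm:nongauss}
Assume \eqref{eq:K}, and suppose that $(P_t)$ has an invariant probability
measure $\mu$ with $C_{LS}(\mu)\leq C_0$.
\begin{itemize}
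\item Let $v$ be a Borel vector field such that
  $\int_0^tP_s(|v|^2)(x)\,ds\leq\Theta t^\alpha$ for all $x$ and all $t\leq1$,
  where $0<\alpha\leq1$. The diffusion with drift $b+v$, defined by Girsanov's
  theorem, has a unique invariant probability measure $\nu$, and
  $C_{LS}(\nu)\leq C(K,C_0,\Theta,\alpha)$.
\item Suppose that $\mu=e^{-V}dx$ and $b=-\frac12\nabla V$. If $w\in L^1(\mu)$
  is positive and $P_tw\cdot P_t(1/w)\leq A$ for all $0<t\leq1$, then
  $C_{LS}(\mu_w)\leq C(K,C_0,A)$.
\end{itemize}
\end{thm}

For $b(x)=-x$, the first item applies to every $v\in L^p+L^\infty$ with
$p>\max(d,2)$. The closest earlier results on steady states are
\cite{MW23,MRW24,HKR25}. The first two treat $C^1$ perturbations under a
condition involving their divergence, or assume a large diffusivity. The third
treats continuous drifts that are dissipative at large distances.

\bigskip

Let us describe the proof. Condition (H1) shows that $f(X_T)$ is close to
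$P_tf(X_{T-t})$, with a squared error of order $t\int|\nabla f|^2d\nu_T$. To
gain a logarithm, we must show that a path ending in a set of probability $a$
only comes close to this set during a final period of length $O(1/\log(1/a))$.
Without drift this is hypercontractivity. It cannot be transferred directly:
on such a period hypercontractivity gains a constant factor, whereas the drift
can change the probability of the set by a factor of order
$e^{R\sqrt{2\log(1/a)}}$. We therefore halve the remaining time repeatedly and
condition on the past at each step. Hypercontractivity is then used with its
sharp exponent, and the losses due to the drift are summable over the scales.

\paragraph{Outline of the paper.}
Section~\ref{sec:change} compares the perturbed and unperturbed processes.
Section~\ref{sec:multi} contains the multiscale argument and the proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:special} we deduce
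Theorems~\ref{thm:weights}, \ref{thm:shift} and~\ref{thm:nongauss}, and give the
lower bounds.

\section{Change of measure arguments}\label{sec:change}

In Sections~\ref{sec:change} and~\ref{sec:multi} the assumptions of
Theorem~\ref{thm:main} are in force. The letter $C$ denotes constants depending
only on $K,C_0,\beta$, and on the exponent $p$ when there is one. We put
\[
t_0=\frac1{6(1+K)},\qquad \nu=\nu_T,\qquad \cE(f)=\int|\nabla f|^2d\nu .
\]

\subsection{The unperturbed diffusion}

For $t>0$ the kernel of $P_t$ has a positive density, and $P_tg(x)$ is smooth in
$(t,x)$ when $g$ is bounded. We use three standard consequences of \eqref{eq:K};
see \cite{Mal01}, \cite[Section 2.1]{MRW24} and \cite[Section 5.5]{BGL14}. If
$g$ is bounded and Lipschitz, and $m$ is a probability measure, then
\begin{gather}
|\nabla P_tg|\leq e^{Kt}P_t|\nabla g|,\label{eq:grad}\\
C_{LS}(mP_t)\leq e^{2Kt}\bigl(C_{LS}(m)+2t\bigr),\label{eq:local}\\
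t\,e^{-2Kt}\,\frac{|\nabla P_tg|^2}{P_tg}(x)\leq2\Ent_{\delta_xP_t}(g)
\qquad\text{if }\inf g>0.\label{eq:reverse}
\end{gather}
The first comes from synchronous coupling. The other two follow from it and
from the identity
$\Ent_{\delta_xP_t}(g)=\frac12\int_0^tP_s(|\nabla P_{t-s}g|^2/P_{t-s}g)(x)\,ds$.

We need the argument of Gross \cite{Gro75} along a flow of measures. For an
initial point mass, this is the local hypercontractivity of \cite{BBG12}.

\begin{lem}[Hypercontractivity]\label{lem:hyper}
Let $m_r=m_0P_r$, and suppose that $C_{LS}(m_r)\leq c(r)$ on $[s,t]$, with $c$
continuous and positive. Let $1\leq\theta\leq\exp\int_s^t2\,dr/c(r)$, let $p>0$
and put $q=1+\theta(p-1)$. For bounded $g\geq0$,
\[
\|P_{t-s}g\|_{L^q(m_s)}\leq\|g\|_{L^p(m_t)}\quad\text{if }p>1,
\]
and the reverse inequality holds if $p<1$ and $\inf g>0$. Moreover
$\Var_{m_s}(P_{t-s}g)\leq\theta^{-1}\Var_{m_t}(g)$.
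\end{lem}

\begin{proof}
By approximation, assume that $g$ is smooth, Lipschitz and bounded below by a
positive constant. Let $h=P_{t-r}g$, and let $q(r)$ solve $q'=-2(q-1)/c$ with
$q(t)=p$. It\^o's formula gives, when $q\neq0$,
\[
\frac{d}{dr}\log\|h\|_{L^q(m_r)}
=\frac{q-1}{2m_r(h^q)}\Bigl(\int h^{q-2}|\nabla h|^2dm_r
-\frac4{cq^2}\Ent_{m_r}(h^q)\Bigr).
\]
The bracket is nonnegative. This proves the claims on norms for the largest
value of $\theta$, by continuity at $q=0$. Smaller values follow from Jensen's
inequality. Finally,
$\frac d{dr}\Var_{m_r}(h)=\int|\nabla h|^2dm_r\geq\frac2c\Var_{m_r}(h)$.
\end{proof}

When $m_0=\delta_x$ and $0<s<t\leq t_0$, inequality \eqref{eq:local} allows any
$\theta\geq1$ with
\begin{equation}\label{eq:theta}
\theta\leq(t/s)^{\exp(-2Kt)},\qquad\text{where }\exp(-2Kt)\geq e^{-1/3}>0.7 .
\end{equation}

\subsection{Comparison of probabilities}

By (H1), (H2) and Novikov's criterion, $L_{0,\cdot}$ is a martingale on $[0,T]$.
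For an $\cF_t$-measurable variable $\eta$ and $s\leq t$, put
$\dE_s^0\eta=\dE_s[L_{s,t}\eta]$. Girsanov's theorem gives
$\dE_s^0\,g(X_t)=P_{t-s}g(X_s)$. In particular $\nu_t$ has a density for $t>0$.
By (H1) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:A2}
\bigl(P_tg(X_{T-t})\bigr)^2\leq A\,\dE_{T-t}\,g(X_T)^2\qquad(0<t\leq1).
\end{equation}
Note also that, for $0<t'<t\leq1$, the interval $[T-t,T-t']$ is a union of at
most $1+\log_2(t/t')$ admissible intervals.

\begin{lem}[Conditional comparison]\label{lem:cond}
Suppose that $[s,t]$ is a union of $n$ admissible intervals. Let
$p=1+\eps\in(1,2]$ and $D=6^\beta nR^2\eps^{1-2\beta}$. For every bounded
$\cF_t$-measurable $\eta\geq0$,
\[
\dE_s\eta\leq e^D(\dE_s^0\eta^p)^{1/p},\qquad
\dE_s^0\eta\leq e^D(\dE_s\eta^p)^{1/p}.
\]
Moreover $\dE_sL_{s,t}^2\leq\exp(6^\beta nR^2)$.
\end{lem}

\begin{proof}
Write $L=L_{s,t}$. For real $a$, the Cauchy--Schwarz inequality and the
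supermartingale property of stochastic exponentials give
\[
\dE_sL^a\leq\Bigl(\dE_s\exp\Bigl((2a^2-a)\int_s^t|u_r|^2dr\Bigr)\Bigr)^{1/2}.
\]
For $a=-1/\eps$ and for $a=1+1/\eps$ we have $2a^2-a\leq6/\eps^2$. Successive
conditioning in (H2) then gives $\dE_sL^a\leq e^{D/\eps}$. The case $\eps=1$ is
the last claim. The first two follow from H\"older's inequality:
\[
\dE_s\eta\leq(\dE_sL\eta^p)^{1/p}(\dE_sL^{-1/\eps})^{\eps/p},\qquad
\dE_sL\eta\leq(\dE_s\eta^p)^{1/p}(\dE_sL^{1+1/\eps})^{\eps/p}.\qedhere
\]
\end{proof}

Hypercontractivity prevents these losses from accumulating in time. Arguments
of this kind are classical for invariant densities, see \cite{Wan17}.

\begin{lem}[Comparison of the marginals]\label{lem:global}
Let $p\in(1,2]$ and $0\leq s<T$. For bounded $g\geq0$,
\[
\nu_s(g)\leq H_s\|g\|_{L^p(\mu_s)},\qquad\mu_s(g)\leq H_s\|g\|_{L^p(\nu_s)},
\qquad\text{where }\log H_s=CR^2\Bigl(1+\log_+\frac1{T-s}\Bigr).
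\]
\end{lem}

\begin{proof}
We may assume $\inf g>0$. We first treat $s\leq T-1$. All subintervals of
$[0,T-1]$ of length at most one are admissible.

Let $H(s)$ be the best constant in the first inequality. Since $\nu_0=\mu_0$,
Lemma~\ref{lem:cond} and Jensen's inequality give $\log H(s)\leq CR^2$ for
$s\leq1$. Put $p'=1+e^{-2/C_0}(p-1)$ and $r=p/p'>1$. If $s+1\leq T-1$, then
Lemmas~\ref{lem:cond} and~\ref{lem:hyper} give
\[
\nu_{s+1}(g)\leq e^{CR^2}\nu_s(P_1g^r)^{1/r}
\leq e^{CR^2}H(s)^{1/r}\|P_1g^r\|_{L^p(\mu_s)}^{1/r}
\leq e^{CR^2}H(s)^{1/r}\|g\|_{L^p(\mu_{s+1})}.
\]
Hence $\log H(s+1)\leq CR^2+r^{-1}\log H(s)$, and $\log H(s)\leq CR^2$ on
$[0,T-1]$.

For the second inequality, take now $r=\sqrt p$, and let $n$ be the least
integer with $e^{2n/C_0}(1-1/r)\geq3$. If $s\leq n$, apply Lemma~\ref{lem:cond}
on $[0,s]$. If $s>n$, put $h=P_n(g^r)$. Lemma~\ref{lem:cond} gives
$\nu_{s-n}(h)\leq e^{CR^2}\nu_s(g^p)^{1/r}$. On the other hand, Jensen's
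inequality, the first inequality with exponent $2$, and Lemma~\ref{lem:hyper}
with exponents $1/r$ and $-2$ give
\[
\nu_{s-n}(h)\geq\frac1{\nu_{s-n}(1/h)}
\geq e^{-CR^2}\|h\|_{L^{-2}(\mu_{s-n})}\geq e^{-CR^2}\mu_s(g)^r .
\]
The two bounds together prove the second inequality.

Finally let $T-1<s<T$, and write $P=P_{s-T+1}$. Lemma~\ref{lem:cond} applies on
$[T-1,s]$ with $D\leq CR^2(1+\log\frac1{T-s})$. Still with $r=\sqrt p$, the
inequalities at time $T-1$ yield
\begin{align*}
\nu_s(g)&\leq e^D\nu_{T-1}(Pg^r)^{1/r}
\leq e^{D+CR^2}\|Pg^r\|_{L^r(\mu_{T-1})}^{1/r}
\leq e^{D+CR^2}\|g\|_{L^p(\mu_s)},\\
\mu_s(g)&=\mu_{T-1}(Pg)\leq e^{CR^2}\|Pg\|_{L^p(\nu_{T-1})}
\leq e^{D+CR^2}\|g\|_{L^p(\nu_s)}.\qedhere
\end{align*}
\end{proof}

\subsection{A pseudo-Poincar\'e inequality}

The next lemma combines the martingale proof of the Gaussian Poincar\'e
inequality (see \cite{CHL97}) with the $\chi^2$ estimate of \cite{BGMZ18}.

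\begin{lem}\label{lem:pseudo}
Let $f$ be bounded and Lipschitz, and let $0<t\leq1$. Then
\[
\dE\bigl|f(X_T)-P_tf(X_{T-t})\bigr|^2\leq CAR^2\,t\,\cE(f),\qquad
\dE|\nabla P_tf|^2(X_{T-t})\leq CA\,\cE(f).
\]
For $t\leq\min(n,T)$, both left-hand sides are at most
$C(n,K,\beta,A,R)\,\cE(f)$.
\end{lem}

\begin{proof}
Put $\xi_s=\nabla P_{T-s}f(X_s)$, a bounded process. By \eqref{eq:grad} and
\eqref{eq:A2}, $\dE|\xi_s|^2\leq e^{2K}A\,\cE(f)$ for $s\geq T-1$. This is the
second bound. It\^o's formula gives
\[
f(X_T)-P_tf(X_{T-t})=\int_{T-t}^T\xi_s\cdot dB_s+\int_{T-t}^T\xi_s\cdot u_s\,ds .
\]
The stochastic integral has second moment at most $e^{2K}At\,\cE(f)$.

For the other term we use the following form of Fefferman's inequality. If $I$
is admissible and $V=\int_I|\xi_s||u_s|\,ds$, then
\begin{equation}\label{eq:feff}
\dE V^2\leq4R^2\,\dE\int_I|\xi_s|^2ds .
\end{equation}
To prove it, write $I=[s_1,s_2]$ and $\zeta_s=\dE_sV$. By (H2) and Jensen's
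inequality, $\dE_s\int_s^{s_2}|u|^2\leq R^2$ for $s\in I$. This extends to
stopping times by approximation from above. Applying it at the first time when
$\zeta^2$ exceeds a given level, and integrating over the level, we get
\[
\dE\int_I\zeta_s^2|u_s|^2ds\leq R^2\,\dE\sup_I\zeta^2\leq4R^2\,\dE V^2
\]
by Doob's inequality. Since $\dE V^2=\dE\int_I\zeta_s|u_s||\xi_s|\,ds<\infty$,
the Cauchy--Schwarz inequality gives \eqref{eq:feff}.

Now cut $[T-t,T)$ into the admissible intervals $[T-2^{1-k}t,T-2^{-k}t]$,
$k\geq1$. By \eqref{eq:feff} and Minkowski's inequality, the drift term has
$L^2$ norm at most $2Re^K(A\,\cE(f))^{1/2}\sum_{k\geq1}(2^{-k}t)^{1/2}$. This
proves the first bound.

If $1<t\leq n$, cut $[T-t,T-1]$ into at most $n$ admissible intervals.
Lemma~\ref{lem:cond} and (H1) give $\dE_sL_{s,T}^2\leq A\exp(6^\beta nR^2)$ for
$s\geq T-t$, and the same proof applies.
\end{proof}

\section{Multiscale arguments}\label{sec:multi}

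\subsection{How a rare set is approached}

Condition the process to lie in a set $S$ at a time $T'$ slightly before $T$,
and follow the unperturbed probability of reaching $S$. The next proposition
says that its logarithm decays at most proportionally to the remaining time,
until it reaches a level of order $R^2$.

\begin{prop}\label{prop:descent}
There are constants $c_1\in(0,1)$ and $C_1\geq1$, depending only on $\beta$,
with the following property. Let $j_0\geq j_*\geq C_1R^2$, and suppose that
\begin{equation}\label{eq:tstar}
t_*:=\frac{64\,t_0\,j_*}{c_1j_0}\leq\frac{t_0}2 .
\end{equation}
Put $T'=T-t_*$, let $S$ be a Borel set with $\dP(X_{T'}\in S)>0$, and define
\[
\dQ=\dP(\,\cdot\,|X_{T'}\in S),\qquad N_t=P_t\one_S(X_{T'-t}).
\]
If $\dQ(N_{t_0}>e^{-j_0})\leq1/4$, then $\dQ(N_\tau\leq e^{-j_*/5})\geq1/2$ for
some deterministic $\tau\in(0,t_*/64]$.
\end{prop}

\begin{proof}
We proceed in three steps.

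\paragraph{1. Choice of the scales.}
Let $t_k=2^{-k}t_0$. As long as $j_k\geq j_*$, define
\[
x_k=\frac{j_k}{j_*},\qquad \delta_k=\frac1{10}\,x_k^{-1/(8\beta)},\qquad
j_{k+1}=\frac12(1-2Kt_k)(1-3\delta_k)\,j_k .
\]
Then $j_k/5\leq j_{k+1}\leq j_k/2$. Let $n$ be the first index with $j_n<j_*$,
so that $j_n\geq j_*/5$. For $0\leq i<n$ we have $x_{n-1-i}\geq2^i$. Hence
\[
\prod_{k<n}(1-2Kt_k)(1-3\delta_k)\geq
c_1:=\prod_{i\geq0}\Bigl(1-\frac{2^{-i}}3\Bigr)
\Bigl(1-\frac3{10}2^{-i/(8\beta)}\Bigr)>0 .
\]
Thus $j_k\geq c_12^{-k}j_0$ for $k\leq n$, that is, $t_k/t_*\leq j_k/(64j_*)$.
It follows that $\tau:=t_n\leq t_*/64$. It also follows that, for $k<n$, the
interval $[T'-t_k,T']$ is a union of at most $2+\log_2x_k$ admissible intervals.

\paragraph{2. From one scale to the next.}
Fix $k<n$, and write $s=T'-t_k$, $\delta=\delta_k$ and $x=x_k$. Consider the
events
\[
E=\{X_{T'}\in S\},\qquad F=\{N_{t_{k+1}}>e^{-j_{k+1}}\}.
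\]
We claim that, if $C_1$ is large enough, then on the $\cF_s$-measurable event
$\{N_{t_k}\leq e^{-j_k}\}$,
\begin{equation}\label{eq:step}
\dE_s\one_{E\cap F}\leq\exp\bigl(-j_*x^{3/4}/400\bigr)\,\dE_s\one_E .
\end{equation}

Write $N_{t_k}=\dE_s^0\one_E=e^{-J}$, where $j_k\leq J<\infty$. Let
$\theta=2/(1+2Kt_k)\in[3/2,2]$. For $0\leq y\leq1$ one has
$2^{\exp(-y)}\geq2^{1-y}\geq2/(1+y)$. By \eqref{eq:theta}, this $\theta$ may
therefore be used in Lemma~\ref{lem:hyper} between the times $t_k/2$ and $t_k$,
starting from the point $X_s$. With $p=1+\delta$ and $q=1+\theta\delta$, we
obtain $\dE_s^0N_{t_{k+1}}^{\,q}\leq e^{-Jq/p}$. Consequently
\[
\dE_s^0\one_{E\cap F}=\dE_s^0\bigl[N_{t_{k+1}}\one_F\bigr]
\leq\exp\bigl(\theta\delta j_{k+1}-Jq/p\bigr).
\]
Now $\theta j_{k+1}=(\theta-1)(1-3\delta)j_k\leq(\theta-1)(1-3\delta)J$, and
$q/p\geq1+(\theta-1)\delta(1-\delta)$. Since $\theta\geq3/2$, this gives
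\[
\dE_s^0\one_{E\cap F}\leq e^{-(1+\delta^2)J}.
\]

Apply Lemma~\ref{lem:cond} on $[s,T']$ with $\eps=\delta^2/6$. Its two
inequalities give
\[
\dE_s\one_{E\cap F}\leq e^{D-(1-\eps)(1+\delta^2)J},\qquad
\dE_s\one_E\geq e^{-2D-(1+\eps)J}.
\]
The ratio of these quantities is at most $\exp(3D-\delta^2j_k/2)$. By Step~1 and
the definition of $\delta$, there are constants $C_\beta,C_\beta'$ such that
\[
3D\leq C_\beta R^2(2+\log_2x)\,x^{(2\beta-1)/(4\beta)}\leq C_\beta'R^2x^{3/4},
\qquad
\frac{\delta^2j_k}2=\frac{j_*\,x^{1-1/(4\beta)}}{200}\geq\frac{j_*\,x^{3/4}}{200}.
\]
This proves \eqref{eq:step} when $C_1\geq400\,C_\beta'$.

\paragraph{3. Summation.}
Multiply \eqref{eq:step} by the indicator of $\{N_{t_k}\leq e^{-j_k}\}$, take
expectations and divide by $\dP(E)$. Summing over $k$ yields
\[
\dQ(N_{t_n}>e^{-j_n})\leq\frac14+\sum_{i\geq0}\exp\bigl(-C_12^{3i/4}/400\bigr),
\]
which is at most $1/2$ for large $C_1$. Since $j_n\geq j_*/5$, the proof is
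complete.
\end{proof}

\subsection{Smoothing a function of small mass}

From now on, $\Lambda=R^2+\log A\geq1$.

\begin{prop}\label{prop:small}
There is a constant $C_*=C_*(K,C_0,\beta)$ with the following property. Let
$f:\dR^d\to[0,1]$ be Borel, with $0<a:=\nu(f)\leq e^{-C_*\Lambda}$. Then there
is $t_*>0$ such that
\[
t_*\leq\frac{C_*\Lambda}{\log(1/a)}\qquad\text{and}\qquad
\dP\bigl(P_{t_*}f(X_{T-t_*})\geq1/2\bigr)\leq\frac a{16}.
\]
\end{prop}

\begin{proof}
Let $\theta=\min(2,e^{2t_0/C_0})$. Define $p\in(1,2)$ and $\omega\in(0,1/3)$ by
\[
p^3=\frac{3+\theta}4,\qquad 1+3\omega=\frac{1+\theta}{2p^3}.
\]
Put $j_0=\omega\log(1/a)$ and $j_*=C_2\Lambda$, where $C_2\geq C_1$ depends only
on $\beta$ and is chosen in Step~2. By taking $C_*$ large, we can make
$y=j_0/j_*$ as large as we wish. Then $t_*=64t_0/(c_1y)$ satisfies
\eqref{eq:tstar} and the required upper bound.

Let $S=\{P_{t_*}f\geq1/2\}$, $T'=T-t_*$ and $a'=\dP(X_{T'}\in S)$. We may assume
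$a'>0$. By \eqref{eq:A2}, $a'\leq4Aa$. We keep the notation $\dQ$ and $N_t$ of
Proposition~\ref{prop:descent}.

\paragraph{1. The largest scale.}
Put $s=T'-t_0$, $h=P_{t_0}\one_S$ and $U=\{h>e^{-j_0}\}$. Let $\Gamma$ denote
any factor of the form $\exp(CR^2\log(e/t_*))$. Lemma~\ref{lem:cond} on $[s,T']$
and Lemma~\ref{lem:global} give
\[
\dP(X_s\in U,\ X_{T'}\in S)\leq\Gamma\,\nu_s(h\one_U)^{1/p}
\leq\Gamma\,\mu_s(h\one_U)^{1/p^2}.
\]
By Lemma~\ref{lem:hyper}, and by the second inequality of
Lemma~\ref{lem:global},
\[
\mu_s(h\one_U)\leq e^{\theta j_0}\mu_s(h^{1+\theta})
\leq e^{2j_0}\mu_{T'}(S)^{(1+\theta)/2}
\leq\Gamma e^{2j_0}(a')^{(1+\theta)/(2p)}.
\]
Dividing by $a'$, we obtain
\[
\dQ(N_{t_0}>e^{-j_0})\leq\Gamma e^{2j_0}(4Aa)^{3\omega}\leq4A\,\Gamma e^{-j_0}.
\]
For large $y$, the logarithm of the right-hand side is at most
$\Lambda(C\log y-y)$, which is less than $-\log4$. So
Proposition~\ref{prop:descent} applies and provides a time $\tau\leq t_*/64$.

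\paragraph{2. The smallest scale.}
Now put $s=T'-\tau$ and $M=P_{\tau+t_*}f(X_s)$. We have $\tau+t_*\leq t_0$ and
$((\tau+t_*)/\tau)^{0.7}\geq65^{0.7}>15$. By \eqref{eq:theta},
Lemma~\ref{lem:hyper} applies with exponents $2$ and $16$, starting from $X_s$.
It gives
\[
\tfrac12N_\tau^{1/16}\leq\|P_{t_*}f\|_{L^{16}(\delta_{X_s}P_\tau)}\leq M^{1/2}.
\]
Together with \eqref{eq:A2}, this shows that
$N_\tau^{1/4}\leq16M^2\leq16A\,\dE_sf(X_T)$.

The interval $[s,T']$ is admissible. Lemma~\ref{lem:cond} with $\eps=1$
therefore gives, on the event $\{N_\tau\leq e^{-j_*/5}\}$,
\[
\dE_s\one_S(X_{T'})\leq e^{6^\beta R^2}N_\tau^{1/2}
\leq16A\,e^{6^\beta R^2-j_*/20}\,\dE_sf(X_T).
\]
This event has $\dQ$-probability at least $1/2$. Hence
$a'\leq32A\,e^{6^\beta R^2-j_*/20}\,a$, which is at most $a/16$ if $C_2$ is
large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{1. A capacity estimate.}
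We claim that every Lipschitz function $f:\dR^d\to[0,1]$ with
$0<m:=\nu(f>0)\leq1/2$ satisfies
\begin{equation}\label{eq:cap}
\nu(f=1)\leq\frac m{16}+\frac{\kappa}{\log(1/m)}\,\cE(f),
\end{equation}
where $\kappa$ depends only on $K,C_0,\beta,A,R$, and $\kappa=CAR^2\Lambda$ when
$T=1$. Let $a=\nu(f)\leq m$ and $a_0=e^{-C_*\Lambda}$.

If $a\leq a_0$, Proposition~\ref{prop:small}, Chebyshev's inequality and
Lemma~\ref{lem:pseudo} give
\[
\nu(f=1)\leq\frac a{16}+4\,\dE\bigl|f(X_T)-P_{t_*}f(X_{T-t_*})\bigr|^2
\leq\frac m{16}+\frac{CAR^2\Lambda}{\log(1/m)}\,\cE(f).
\]

Suppose now that $a>a_0$, so that $\log(1/m)\leq C_*\Lambda$. Since
$\nu(f=0)\geq1/2$, for every $0<t\leq T$ we have
\[
\nu(f=1)\leq2\Var_\nu(f)\leq4\,\dE\bigl|f(X_T)-P_tf(X_{T-t})\bigr|^2
+4\Var_{\nu_{T-t}}(P_tf).
\]
Let $n\geq1$ be an integer to be chosen. If $T\leq n$, take $t=T$. The
Poincar\'e inequality for $\nu_0=\mu_0$ and Lemma~\ref{lem:pseudo} bound the
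right-hand side by a constant times $\cE(f)$. This constant is $CAR^2$ when
$T=1$. If $T>n$, take $t=n$ and put $h=P_nf-\mu_T(f)$, so that $|h|\leq1$.
Lemmas~\ref{lem:global} and~\ref{lem:hyper} give
\[
\Var_{\nu_{T-n}}(P_nf)\leq\nu_{T-n}(h^2)\leq e^{CR^2}\mu_{T-n}(h^2)^{1/2}
\leq e^{CR^2-n/C_0}.
\]
Choose $n$ so that the last quantity is at most $a_0/64$, and use
Lemma~\ref{lem:pseudo} for the first term. This proves \eqref{eq:cap}.

\paragraph{2. Truncation.}
We conclude by Maz'ya's truncation method, as in \cite{BCLS95,BR03}. Let
$g\geq0$ be bounded and Lipschitz, with $\nu(g>0)\leq1/2$ and $\nu(g^2)=1$. For
$k\in\mathbb Z$, put
\[
m_k=\nu(g>2^k),\qquad \ell_k=\max(1,k),\qquad
e_k=\int_{\{2^k<g\leq2^{k+1}\}}|\nabla g|^2d\nu .
\]
Since $m_k\leq\min(1/2,4^{-k})$, we have $\log(1/m_k)\geq\ell_k\log2$. Applying
\eqref{eq:cap} to $\min(1,(2^{-k}g-1)_+)$ gives
\[
m_{k+1}\leq\frac{m_k}{16}+\frac{\kappa\,4^{-k}e_k}{\ell_k\log2}.
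\]
The sum $\Sigma=\sum_k4^k\ell_km_k$ is finite, and $\ell_{k+1}\leq2\ell_k$.
Therefore $\Sigma\leq\Sigma/2+12\kappa\,\cE(g)$. On $\{2^k<g\leq2^{k+1}\}$ we
have $g^2(1+\log_+g^2)\leq16\cdot4^k\ell_k$. It follows that
\[
\nu(g^2)+\Ent_\nu(g^2)\leq16\,\Sigma\leq384\,\kappa\,\cE(g).
\]
By homogeneity, the inequality between the two extreme terms holds without the
normalization of $g$.

Finally, let $f$ be bounded and Lipschitz with median $c$, and put
$g_\pm=(f-c)_\pm$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL14} states that
$\Ent_\nu((g+c)^2)\leq\Ent_\nu(g^2)+2\nu(g^2)$. With the subadditivity of
entropy, it gives
\[
\Ent_\nu(f^2)\leq\sum_\pm\bigl(\Ent_\nu(g_\pm^2)+2\nu(g_\pm^2)\bigr)
\leq768\,\kappa\,\cE(f).
\]
Theorem~\ref{thm:main} is proved.\qed

\section{Special cases and extensions}\label{sec:special}

\subsection{Shifts of bounded energy}

In the setting of Theorem~\ref{thm:shift}, take $b=0$, $X_0=0$ and $T=1$, so
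that $K=0$ and $C_0=2$. The variable $L_{s,1}^2$ is the product of a stochastic
exponential and of $\exp\int_s^1|u|^2$. Hence (H1) holds with $A=e^{R^2}$.
Condition (H2) holds with $\beta=1$ and with $\max(1,R)$ in place of $R$.
Theorem~\ref{thm:main} gives $C_{LS}(\nu)\leq C(1+R)^4e^{R^2}$. The lower bound
is proved in Section~\ref{sec:lower}.

\subsection{Steady states}

We prove the first item of Theorem~\ref{thm:nongauss}. Let $\lambda\geq1$, and
cut $[0,1]$ into at most $1+(2\lambda\Theta)^{1/\alpha}$ intervals whose length
$t$ satisfies $\lambda\Theta t^\alpha\leq1/2$. By Khasminskii's lemma, each of
them contributes a factor at most $2$ to the exponential moment below. Thus, for
every starting point of the unperturbed process $Y$,
\[
\dE\exp\Bigl(\lambda\int_0^1|v(Y_s)|^2ds\Bigr)
\leq\exp\bigl(C(\Theta,\alpha)\lambda^{1/\alpha}\bigr).
\]
Girsanov's theorem therefore defines a Markov process $X$ with drift $b+v$,
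whose transition kernels are equivalent to Lebesgue measure. Its density on a
unit time interval has second moment bounded in terms of $\Theta$ and $\alpha$.
By the Cauchy--Schwarz inequality, the last display also holds for $X$, with
another constant.

Start $X$ from $\mu$, and put $u_t=v(X_t)$. Then (H1) and (H2) hold for every
$T\geq1$, with $\beta=1/\alpha$ and with $A,R$ depending only on $\Theta$ and
$\alpha$. By Theorem~\ref{thm:main}, $C_{LS}(\nu_T)\leq C(K,C_0,\Theta,\alpha)$
for all $T\geq1$.

By Lemma~\ref{lem:global}, the densities $d\nu_n/d\mu$ are bounded in
$L^2(\mu)$. A weak limit point of their Ces\`aro means defines a probability
measure $\nu$ which is invariant for the time-one kernel. Since the transition
probabilities are mutually equivalent, Doob's theorem \cite{KS15} shows that
$\nu$ is the only such measure and that $\nu_n\to\nu$ in total variation.
Uniqueness makes $\nu$ invariant at all times, and the logarithmic Sobolev
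inequality passes to the limit.

\subsection{Muckenhoupt weights}\label{sec:weights}

We prove Theorem~\ref{thm:weights} and the second item of
Theorem~\ref{thm:nongauss} together. In the first case $b=0$, $\mu=\gamma$ and
$A=[w]$. In both cases
\begin{equation}\label{eq:w}
P_tw\cdot P_t(1/w)\leq A\qquad(0<t\leq1).
\end{equation}

The harmonic mean $w\mapsto1/P_t(1/w)$ is concave and homogeneous. Hence
\eqref{eq:w} is preserved by sums and mixtures, as well as by $w\mapsto1/w$. In
particular it holds for
\[
w_n=\bigl((w+1/n)^{-1}+1/n\bigr)^{-1}.
\]
These weights are bounded above and below by positive constants, are at most
$w+1$, and converge to $w$. By dominated convergence, we may assume that
$\log w$ is bounded.

\begin{lem}\label{lem:score}
Under \eqref{eq:w}, one has $|\nabla\log P_tw|^2\leq C(K)\,t^{-1}\log A$ for
$0<t\leq1$.
\end{lem}

\begin{proof}
Let $t\leq t_0$, $\tau=t/16$ and $g=P_{t-\tau}w$, so that
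$g\leq A/P_{t-\tau}(1/w)$. Since $16^{0.7}>6$, Lemma~\ref{lem:hyper} and
\eqref{eq:theta} apply with exponents $1/2$ and $-2$. They give
\[
\|g\|_{L^2(\delta_xP_\tau)}
\leq\frac A{\|P_{t-\tau}(1/w)\|_{L^{-2}(\delta_xP_\tau)}}
\leq\frac A{\|1/w\|_{L^{1/2}(\delta_xP_t)}}
\leq A\,P_tw(x)=A\,P_\tau g(x).
\]
By Jensen's inequality, $\Ent_{\delta_xP_\tau}(g)\leq2\log A\cdot P_\tau g(x)$.
The claim now follows from \eqref{eq:reverse}; note that $g$ is Lipschitz, by
\eqref{eq:reverse} applied to Lipschitz approximations of $w$. For
$t_0<t\leq1$, use $|\nabla P_tw|\leq e^KP_{t-t_0}|\nabla P_{t_0}w|$.
\end{proof}

Start the unperturbed process from $0$ in the Gaussian case, and from $\mu$ in
the other case. Multiply its law on $[0,1]$ by $w(Y_1)/\mu(w)$. Under the new
measure the process has the additional drift
\[
u_s=\nabla\log P_{1-s}w(X_s),
\]
its law at time one is $\mu_w$, and $L_{s,1}=P_{1-s}w(X_s)/w(X_1)$. This is
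Doob's transform, or F\"ollmer's drift in the Gaussian case \cite{Leh13}. We
have
\[
\dE_sL_{s,1}^2=\bigl(P_{1-s}w\cdot P_{1-s}(1/w)\bigr)(X_s)\leq A,
\]
so (H1) holds with $T=1$. By Lemma~\ref{lem:score},
$\int_s^t|u|^2\leq C(K)\log A$ on every admissible interval. So (H2) holds with
$\beta=1$ and $R^2=1+C(K)\log A$.

In the Gaussian case $\nu_0=\delta_0$, and Theorem~\ref{thm:main} gives
Theorem~\ref{thm:weights}. In the other case $\nu_0=\mu_{P_1w}$. This is the
reversible measure for the drift $b+\frac12\nabla\log P_1w$, and the added field
is bounded by Lemma~\ref{lem:score}. The first item of
Theorem~\ref{thm:nongauss} thus bounds $C_{LS}(\nu_0)$ in terms of $K,C_0,A$.
Inequality \eqref{eq:local} then bounds $C_{LS}(\nu_0P_t)$ for $t\leq1$, and
Theorem~\ref{thm:main} concludes the proof.

\bigskip

Let us check the examples listed after Theorem~\ref{thm:weights}. Bounded
weights are immediate, and mixtures were treated above. Write $F=\log w$ and
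$\bar F=F-\gamma_{x,t}(F)$.
\begin{itemize}
\item If $F$ is $L$-Lipschitz, Gaussian concentration gives
  $\gamma_{x,t}(e^{\pm\bar F})\leq e^{tL^2/2}$.
\item If all the variances of $F$ are at most $1/64$, the martingale
  $s\mapsto\gamma_{x+B_s,t-s}(F)$ has BMO norm at most $1/8$. The
  John--Nirenberg inequality \cite[Theorem 2.1]{Kaz94} gives
  $\gamma_{x,t}(e^{|\bar F|})\leq2$.
\item If $Q$ is a polynomial of degree $k$ and
  $\|Q\|=\|Q\|_{L^2(\gamma_{x,t})}$, the Carbery--Wright inequality \cite{CW01}
  states that $\gamma_{x,t}(|Q|\leq\eps\|Q\|)\leq Ck\eps^{1/k}$. Hence
  $\gamma_{x,t}(|Q|^{\pm\alpha})\leq C(k,\alpha)\|Q\|^{\pm\alpha}$ for
  $|\alpha|<1/k$.
\end{itemize}

\subsection{Lower bounds}\label{sec:lower}

\paragraph{Weights.}
Work in dimension one, and let $f_\eps(x)=\max(-1,\min(1,x/\eps))$. If $w=1/A$
on $[-1,1]$ and $w=1$ elsewhere, then $[w]\leq A$, while the test function $f_1$
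shows that $C_P(\gamma_w)\geq cA$. So the power of $[w]$ in
Theorem~\ref{thm:weights} is optimal.

The weight $|x|$ belongs to $A_p$ for every $p>2$. Since
$\int_0^1dx/x=\infty$, the sign function can be approximated with arbitrarily
small energy, and there is no Poincar\'e inequality. For $w=|x|^{1/2}$, which
has $[w]<\infty$, we have $\int|f_\eps'|\,d\gamma_w\to0$, so Cheeger's
inequality fails.

\paragraph{Adapted shifts.}
Let $X$ be a standard real Brownian motion. Fix $g\geq0$, and choose $\eps$ so
that $I=[-\eps,\eps]$ has $\gamma(I)=\Phi(-g)$. Then $\eps\geq\Phi(-g)$. Put
$G(s,x)=\Phi^{-1}(\gamma_{x,1-s}(I))$, and let $G_s$ and $G_s'$ be the values of
$G$ and $\partial_xG$ at $(s,X_s)$. Since $\Phi(G_s)$ is a martingale,
$dG_s=G_s'\,dX_s+\frac12G_s(G_s')^2ds$. Define
\[
\sigma_s=\exp\Bigl(-\frac12\int_0^s(G_r')^2dr\Bigr),\qquad W_s=\sigma_sG_s .
\]
Then $W_0=-g$, $dW_s=\sigma_sG_s'\,dX_s$ and $\langle W\rangle_s=1-\sigma_s^2$.
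Thus $W_s$ converges as $s\to1$, while $|G_s|\to\infty$. This forces
$\sigma_1=0$. Hence $W_1\sim\cN(-g,1)$, and $\{X_1\in I\}=\{W_1>0\}$ almost
surely.

The drift $u_s=-R\sigma_sG_s'$ has energy exactly $R^2$, and its Girsanov density
is $\exp(-R(W_1+g)-R^2/2)$. Under the new measure, the law $\nu$ of $X_1$ is
symmetric and $\nu(I)=\Phi(-g-R)$. Therefore $\Var_\nu(f_\eps)\geq1/2$, and
\[
\int(f_\eps')^2d\nu\leq\frac{\Phi(-g-R)}{\Phi(-g)^2},\qquad
\int|f_\eps'|\,d\nu\leq\frac{\Phi(-g-R)}{\Phi(-g)}.
\]
The choice $g=R$ gives $C_P(\nu)\geq ce^{R^2}/(1+R)$, which completes the proof
of Theorem~\ref{thm:shift}. Letting $g\to\infty$ shows that, for any $R>0$,
there is no Cheeger inequality with a constant depending only on $R$.

\paragraph{The whole path.}
The last example shows that Theorem~\ref{thm:shift} has no analogue for the
joint law of the normalized increments.

\begin{prop}
Let $Z_1,\dots,Z_k$ be independent standard Gaussian variables. There are
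variables $v_i$, each a function of $Z_1,\dots,Z_{i-1}$, with $\sum v_i^2\leq1$,
such that the law of $(Z_i+v_i)_{i\leq k}$ has logarithmic Sobolev constant at
least $ck$, where $c>0$ is universal.
\end{prop}

\begin{proof}
Put $y_i=Z_i+v_i$ and $\delta_i=1/(20\sqrt{k-i+1})$. Let $v_j=0$ up to and
including the first index $i$ with $0<y_i<\delta_i$, and let
$v_j=-1/\sqrt{k-i}$ for $j>i$. Consider
\[
F=\prod_i\min\bigl(1,(y_i)_+/\delta_i\bigr).
\]
Then $\dP(F=1)=\pi:=\prod_i\Phi(-\delta_i)$ and $\dP(F>0)\leq2^{-k}$. By
Jensen's inequality, $\Ent(F^2)\geq\pi k\log2$.

Let $E_i$ be the event that $F>0$ and that $i$ is the first index with
$y_i<\delta_i$. Write $m=k-i$. The gradient of $F$ vanishes almost surely
outside $\bigcup_iE_i$, and $|\nabla F|^2\leq400(m+1)^2$ on $E_i$. We have
$2\Phi(-x)\leq e^{-x/2}$ on $[0,1]$, and $2\Phi(-x)\geq e^{-2x}$ on $[0,1/20]$.
Hence
\[
\frac{\dP(E_i)}\pi\leq
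\frac{\bigl(2\Phi(-1/\sqrt m)\bigr)^m}{\prod_{j\geq i}2\Phi(-\delta_j)}
\leq\exp\Bigl(\frac{\sqrt{m+1}}5-\frac{\sqrt m}2\Bigr),
\]
where the numerator is $1$ if $m=0$. Summing over $m$ gives
$\dE|\nabla F|^2\leq C\pi$.
\end{proof}

\end{document}
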